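\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Sec}[1]{Sec.~\ref{#1}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Sarma phase with two Fermi surfaces at a narrow Feshbach resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a two-component Fermi gas with equal masses in three dimensions
has a zero-temperature Sarma phase on the BCS side of a narrow Feshbach
resonance if the closed-channel molecules repel each other sufficiently. The
proof uses upper and lower bounds on the full many-body Hamiltonian which
coincide in the narrow-resonance limit. It needs neither a truncation nor an
ansatz for the competing states. We obtain the exact threshold for the
repulsion. Above it, the breakdown of superfluidity splits into a first-order
and a second-order transition, as found with the Functional Renormalization
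Group for relativistic quarks and mesons. Between the two transitions every
ground state is homogeneous in this limit, with a breached momentum
distribution and gapless quasiparticles. From weak coupling to beyond resonant
scattering there are two Fermi surfaces. In the same limit, a previously
proposed gas with four fermion species and no molecular repulsion has no Sarma
phase at positive chemical potential.
\end{abstract}

\maketitle

\section{Introduction}

Whether fermions with unequal Fermi surfaces can form a homogeneous superfluid
is a question common to superconductors in a Zeeman field, dense quark matter,
and ultracold atoms. A growing mismatch usually destroys pairing in a
first-order transition \cite{CC}, or produces a spatially modulated
Fulde--Ferrell--Larkin--Ovchinnikov (FFLO) state \cite{FFLO}. A third
possibility is the Sarma, or breached-pair, phase \cite{Sarma,LiuWilczek}.

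Consider two species with chemical potentials $\mu_{1,2}=\mu\pm h$, where
$\mu,h>0$, in units $\hbar=2M=1$. A uniform gap $\Delta$ gives the
quasiparticle energies $E_p\pm h$, with
\begin{equation}\label{eq:disp}
 E_p=\sqrt{\xi_p^2+|\Delta|^2},\qquad \xi_p=p^2-\mu .
\end{equation}
The Sarma phase is defined by $0<|\Delta|<h$. The lower branch is then negative
between the two Fermi surfaces
\begin{equation}\label{eq:ppm}
 p_\pm^2=\mu\pm\sqrt{h^2-|\Delta|^2}.
\end{equation}
This shell contains majority atoms only, while pairing survives on both sides
of it. If $p_-^2<0$, only the outer surface is present.

Boettcher \emph{et al.}\ \cite{Boettcher} studied the stability of this phase
with the Functional Renormalization Group (FRG). In a quark-meson model at
finite isospin density they found a zero-temperature Sarma phase, entered at a
first-order transition and left at a second-order one. For atoms at a broad
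Feshbach resonance they found it only on the BEC side. To reproduce the
relativistic phase structure with atoms, they proposed a gas of four fermion
species.

Other work on broad resonances also places the homogeneous polarized superfluid
on the BEC side \cite{Pilati,Frank}. In mean-field theory with contact
interactions, the state with two Fermi surfaces is unstable to phase separation
or to spontaneous currents \cite{WuYip,Bedaque,GSW}, and it is absent from the
phase diagram of the usual narrow-resonance model \cite{SR}. A continuous
zero-temperature transition to a uniform superfluid then requires a fully
polarized normal gas \cite{Zdybel}. States with two Fermi surfaces have been
obtained in mean-field theory with momentum-dependent interactions and unequal
masses \cite{Forbes} or with a second band \cite{HeZhuang,Zou}, and from a
truncated flow in two dimensions \cite{Strack}.

The idea that we follow is due to Qi and Zhai \cite{QiZhai}. Using variational
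states for a highly polarized gas at a narrow resonance, they found that a
repulsion between pairs can prevent their separation from the majority Fermi
sea. He, Hu, and Liu \cite{HeHuLiu} subsequently suggested searching for a
stable polarized superfluid at such resonances. The mechanism is akin to the
two-band one \cite{HeZhuang}, where a robust condensate supports a gapless
band.

Here we solve the problem in the narrow-resonance limit for all polarizations
at $\mu>0$. We prove that a Sarma phase exists if and only if the molecular
repulsion exceeds the threshold in \eq{eq:threshold}. The sequence of
transitions is then the relativistic one of Ref.~\cite{Boettcher}, realized
with two species of equal mass at negative scattering length. Because we bound
the Hamiltonian itself, all quantum fluctuations and all inhomogeneous
competitors are included. We know of no earlier proof of this kind for the
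state with two Fermi surfaces in a resonant Fermi gas.

That the resonance width controls the expansion around mean-field theory is
known from diagrammatic power counting \cite{AGR}. Our bounds combine two
standard tools, localization into sliding cells \cite{CLY} and the
coherent-state substitution for a boson mode \cite{LSY}. All estimates are
derived below.

In \Sec{sec:two} we define the two-component model, bound its energy, and
obtain its correlations, excitations, and phase structure. \Sec{sec:four}
treats the four-species proposal, and \Sec{sec:concl} discusses the scope of
the results.

\section{Two-Component System}\label{sec:two}

We regularize the two-channel model on a periodic cubic lattice of spacing $d$
and side $L$. We write $\int_x=d^3\sum_x$, and $\int_p$ for the integral with
measure $\mathrm d^3p/(2\pi)^3$ over the Brillouin zone. The fields have
canonical (anti)commutators $\delta_{xy}/d^3$. The gradient is the forward
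difference, so that $p^2$ is replaced by
$e_p=4d^{-2}\sum_i\sin^2(p_id/2)$. With $|A|^2=A^\dagger A$,
$n_\sigma=|\psi_\sigma|^2$, and $P=\psi_2\psi_1$, the grand-canonical
Hamiltonian is
\begin{equation}\label{eq:H}
 H=\int_x\Big[\sum_{\sigma=1,2}\big(|\nabla\psi_\sigma|^2-\mu_\sigma n_\sigma\big)
 +\tfrac12|\nabla\phi|^2+(\nu-2\mu)|\phi|^2
 +g(\phi^\dagger P+P^\dagger\phi)+\frac u2\,\phi^{\dagger2}\phi^2\Big].
\end{equation}
We set $k=\sqrt\mu$ and parametrize the detuning and the repulsion by
\begin{equation}\label{eq:par}
 \nu-2\mu=g^2r,\qquad r=-\frac1{8\pi a_F}+\int_p\frac1{2e_p},\qquad
 u=\lambda g^4,\quad\lambda\ge0 .
\end{equation}
For $d\to0$ the two-atom phase shift obeys
$q\cot\delta(q)=-1/a_F-R(q^2-k^2)$, with $R=16\pi/g^2$. Thus $a_F$ describes
scattering at the momentum $k$. The scattering length $a$ of the atoms and the
Born scattering length $a_m=u/4\pi$ of the bare molecules satisfy
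\begin{equation}\label{eq:phys}
 \frac1a=\frac1{a_F}-Rk^2,\qquad \lambda=\frac{a_mR^2}{64\pi}.
\end{equation}

By the \emph{narrow-resonance limit} we mean $L\to\infty$ followed by
\begin{equation}\label{eq:limit}
 \eta\equiv kd+\gamma/\mu\to0,\qquad \gamma\equiv g\,d^{-3/2},
\end{equation}
at fixed $\mu$, $h$, $1/a_F$, and $\lambda$. Equivalently, $kd\to0$ and
$kR\,(kd)^3\to\infty$. By \eq{eq:phys}, $a$ is eventually negative for every
value of $1/a_F$. Since also $\mu>0$, the gas is on the BCS side by both
criteria used in Ref.~\cite{Boettcher}.

We will show that the limit is governed by the following function of
$\rho=|\Delta|^2\ge0$,
\begin{equation}\label{eq:Omega}
 \Omega(\rho;h)=-\frac{\rho}{8\pi a_F}+\frac\lambda2\rho^2
 +\int_p\Big[\xi_p-\max(E_p,h)+\frac{\rho}{2p^2}\Big].
\end{equation}
In this and other limiting expressions, $\int_p$ extends over all momenta and
\eq{eq:disp} is used.

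\subsection{Relation to the Relativistic Model}

In the dictionary of Ref.~\cite{Boettcher}, the quark and isospin chemical
potentials correspond to $h$ and $\mu$, and the charged pion to $\phi$. That
work attributes the relativistic Sarma phase to the two neutral mesons, which
have no atomic counterpart. The two Lagrangians also differ in a second way.
The meson potential allows a self-interaction at the microscopic scale, whereas
the microscopic potential of $\phi$ is taken to be quadratic.

Equation~(\ref{eq:H}) removes only this second difference. At a broad resonance
the added coupling is unimportant, because $\lambda=u/g^4$ is small. At a
narrow one, a molecular scattering length as small as $1/(k^3R^2)$ already
competes with the fermionic part of \eq{eq:Omega}.

\subsection{Energy Bounds}\label{sec:bounds}

The Hamiltonian conserves $N_\sigma+N_\phi$ for both $\sigma$, and each sector
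has finite dimension. For small $d$ we have $r>0$, so the energy grows with
$N_\phi$ and ground states exist. Our first result is that their energy
$\mathcal E_0$ satisfies
\begin{equation}\label{eq:energy}
 \mathcal E_0/L^3=\min_{\rho\ge0}\Omega(\rho;h)+O(\eta).
\end{equation}
Error bounds always refer to the upper limit $L\to\infty$. In the estimates we
set $\mu=1$, and $C$ denotes constants that depend only on $h$, $a_F$, and
$\lambda$.

For the upper bound, take a coherent state with $g\phi=\sqrt\rho$ and the
ground state of the resulting quadratic fermion Hamiltonian. For $L\to\infty$
its energy density is the lattice version $\Omega_d(\rho)$ of \eq{eq:Omega}.
The lower bound takes four steps.

\emph{Localization of the atoms.} Let $\mathcal C$ be the cell of sites
$s=d(j_1,j_2,j_3)$ with $1\le j_i\le n$. We choose its side $\ell=nd$ such that
$\gamma^{-1/2}\le\ell\le2\gamma^{-1/2}$. Let
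$\chi(s)\propto\prod_i\sin[\pi j_i/(n+1)]$ on $\mathcal C$ and zero outside,
with $\int_s\chi^2=1$. For every site $y$ and momentum $p$,
\begin{equation}
 c_{\sigma p}(y)=\int_s\chi(s)\,e^{-ip\cdot s}\,\psi_\sigma(y+s)
\end{equation}
is a normalized fermion mode. The overlap of $\chi$ with its translate by one
site is $\zeta=\cos[\pi/(n+1)]$. Carrying out the momentum integrals gives
\begin{align}
 \int_y\int_p|c_{\sigma p}|^2&=N_\sigma,\qquad
 \int_p c_{2,-p}\,c_{1p}=\int_s\chi^2(s)P(y+s),\label{eq:loc1}\\
 \int_y\int_p e_p|c_{\sigma p}|^2
 &=\zeta\int_x|\nabla\psi_\sigma|^2+\frac{6(1-\zeta)}{d^2}N_\sigma
 \le\int_x|\nabla\psi_\sigma|^2+\frac{3\pi^2}{\ell^2}N_\sigma .\label{eq:loc2}
\end{align}

\emph{Localization of the molecules.} The cell average
$\bar\phi(y)=\ell^{-3}\int_{s\in\mathcal C}\phi(y+s)\equiv\ell^{-3/2}b_y$
defines a normalized boson mode $b_y$. We also put
$\tilde\phi(x)=\int_s\chi^2(s)\bar\phi(x-s)$. By \eq{eq:loc1},
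\begin{equation}\label{eq:coupl}
 \int_x\tilde\phi^\dagger P=\int_y\bar\phi^\dagger(y)\int_p c_{2,-p}\,c_{1p}.
\end{equation}
For a lattice vector $s$ we have $|e^{iq\cdot s}-1|^2\le|s|^2e_q$, and hence
\begin{equation}\label{eq:shift}
 \int_x|\phi(x+s)-\phi(x)|^2\le|s|^2\int_x|\nabla\phi|^2 .
\end{equation}
The field $\tilde\phi$ is an average of translates with $|s|^2\le3\ell^2$, so
$\int_x|\phi-\tilde\phi|^2\le3\ell^2\int_x|\nabla\phi|^2$. We expand
$|\phi-\tilde\phi+12g\ell^2P|^2\ge0$ and use
$|P|^2=n_1n_2\le(n_1+n_2)/(2d^3)$. This yields
\begin{equation}\label{eq:square}
 g\int_x\big[(\phi-\tilde\phi)^\dagger P+\text{h.c.}\big]
 \ge-\frac14\int_x|\nabla\phi|^2-6\gamma^2\ell^2(N_1+N_2).
\end{equation}
Since $3\pi^2/\ell^2+6\gamma^2\ell^2\le54\gamma$, the terms proportional to
$N_\sigma$ in Eqs.~(\ref{eq:loc2}) and (\ref{eq:square}) are absorbed by
raising the atomic chemical potential to $\mu'=\mu+54\gamma$, at fixed $r$.

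For the repulsion we write
$\phi^{\dagger2}\phi^2=(\phi^\dagger\phi)^2-\phi^\dagger\phi/d^3$. Let $M_y$ be
the number of molecules in $y+\mathcal C$. By the Cauchy--Schwarz inequality,
the cell average of $(\phi^\dagger\phi)^2$ is at least $M_y^2/\ell^6$.
Moreover, $M_y-b_y^\dagger b_y$ is nonnegative and commutes with
$b_y^\dagger b_y$. With $\kappa=g^2/\ell^3\le\gamma^2$ and
$r'=r-\lambda\gamma^2/2$, which is positive for small $\eta$, we obtain
\begin{equation}\label{eq:quartic}
 \int_x\Big[g^2r|\phi|^2+\frac u2\phi^{\dagger2}\phi^2\Big]
 \ge\int_y\Big[r'\kappa\,b_y^\dagger b_y
 +\frac\lambda2\kappa^2(b_y^\dagger b_y)^2\Big].
\end{equation}

\emph{Coherent states.} Apart from a leftover $\frac14\int_x|\nabla\phi|^2$, we
have bounded $H$ by a sum over $y$ of operators that contain only one boson
mode each. Let $Q_{yz}$ project on the coherent state of $b_y$ with eigenvalue
$z$. Antinormal ordering shows that $1$, $b$, $b^\dagger b$, and
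$(b^\dagger b)^2$ equal $\pi^{-1}\!\int\mathrm d^2z\,f(z)Q_{yz}$ with
\begin{equation}
 f=1,\qquad z,\qquad |z|^2-1,\qquad |z|^4-3|z|^2+1,
\end{equation}
respectively. Put $\Delta=\sqrt\kappa\,z$ and $\rho=|\Delta|^2$. The function
$f$ that represents the right-hand bracket in \eq{eq:quartic} is at least
$r\rho+\lambda\rho^2/2-2\lambda\gamma^2\rho-r\kappa$. The atomic terms and
\eq{eq:coupl} give $\int_p\mathsf H_p$, where
\begin{equation}
 \mathsf H_p=(\xi_p'-h)|c_{1p}|^2+(\xi_p'+h)|c_{2,-p}|^2
 +(\Delta^*c_{2,-p}c_{1p}+\text{h.c.}),\qquad \xi'_p=e_p-\mu' .
\end{equation}
This two-mode operator has the eigenvalues $\xi'_p\pm h$ and $\xi'_p\pm E'_p$,
with $E'_p=(\xi_p'^2+\rho)^{1/2}$. If $\Pi_p$ projects on its lowest state,
then
\begin{equation}\label{eq:twomode}
 \mathsf H_p\ge\xi'_p-\max(E'_p,h)+|E'_p-h|\,(1-\Pi_p).
\end{equation}
We only add such inequalities, so modes with different $y$ or $p$ need not be
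orthogonal.

Any many-body state defines a probability measure $m$ on the pairs $(y,z)$,
through
$\int\mathrm dm\,(\cdots)=L^{-3}\int_y\pi^{-1}\!\int\mathrm d^2z\,\av{Q_{yz}}(\cdots)$.
It also defines conditional states
$\av{O}_{yz}=\av{Q_{yz}O}/\av{Q_{yz}}$ of the atoms. Denoting spatial averages
by an overline, we have shown that in every state
\begin{equation}\label{eq:master}
 \frac{\av H}{L^3}\ge\frac14\overline{\av{|\nabla\phi|^2}}
 +\int\mathrm dm\Big[\tilde\Omega(\rho)
 +\int_p|E'_p-h|\,\av{1-\Pi_p}_{yz}\Big].
\end{equation}
Here $\tilde\Omega=\Omega_d|_{\mu\to\mu'}-2\lambda\gamma^2\rho-r\kappa$.

\emph{Removal of the lattice.} Let $I(e)$ be the integrand of \eq{eq:Omega} as
a function of $e=p^2$. It is continuous and piecewise smooth, and for large $e$
it equals $\rho/(2e)-\rho/(E+\xi)$. For bounded $\rho$ it follows that
\begin{equation}
 |I|\le\frac C{e(1+e)},\qquad|\partial_eI|\le\frac C{e^2(1+e)},\qquad
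 |\partial_\mu I|\le\frac C{(1+e)^2}.
\end{equation}
In the Brillouin zone, $4p^2/\pi^2\le e_p\le p^2$ and $p^2-e_p\le d^2p^4/12$.
Replacing $e_p$ by $p^2$ and extending the integral to all momenta therefore
costs $O(d)$. Replacing $\mu'$ by $\mu$ costs $O(\gamma)$, and
$r\kappa=O(\gamma^2d^2)$. Thus $\Omega_d$ and $\tilde\Omega$ equal
$\Omega+O(\eta)$, uniformly for bounded $\rho$.

It remains to control large $\rho$. For $\rho\ge h^2$ both $\Omega$ and
$\tilde\Omega$ are convex. Rescaling $p$ shows that the $\rho$ derivative of
the integral in \eq{eq:Omega} grows like $\rho^{1/4}$. We can thus fix $X>h^2$
with $\Omega(X+1)-\Omega(X)\ge2$. For small $\eta$, the slope of $\tilde\Omega$
beyond $X+1$ is then at least one. Let $W$ equal $\Omega$ up to $X+1$ and
continue with slope one. It has the same minimum and minimizers as $\Omega$,
and $\tilde\Omega\ge W-C\eta$ for all $\rho$.

This proves \eq{eq:energy}. Comparing \eq{eq:master} with the upper bound, we
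also find that in every ground state
\begin{equation}\label{eq:rem}
 \frac14\overline{\av{|\nabla\phi|^2}}
 +\int\mathrm dm\,\big[W(\rho)-\min\Omega\big]
 +\int\mathrm dm\int_p|E'_p-h|\,\av{1-\Pi_p}_{yz}\le C\eta .
\end{equation}
Each of the three terms is nonnegative.

\subsection{Correlations and Excitations}\label{sec:corr}

The energy alone does not identify the phase. Suppose now that $\Omega$ has a
unique minimizer $\rho_*$, and let $E_p$ refer to $|\Delta|^2=\rho_*$. We show
that in every ground state, and for any fixed $K$,
\begin{gather}
 \overline{\av{\,|g^2M_y/\ell^3-\rho_*|\,}}\to0,\label{eq:homog}\\
 g^2\,\overline{\av{\phi^\dagger(x)\phi(x+s)}}\to\rho_*
 \quad\text{uniformly for }|s|\le K\sqrt{R/k},\label{eq:coh}\\
 \int_{|p|<K}\overline{\big|\av{c^\dagger_{\sigma p}c_{\sigma p}}-f_\sigma(p)\big|}\to0,
 \qquad
 \int_{|p|<K}\overline{\Big|g\av{\bar\phi^\dagger c_{2,-p}c_{1p}}
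 +\frac{\rho_*\,\theta(E_p-h)}{2E_p}\Big|}\to0 .\label{eq:mom}
\end{gather}
The limiting momentum distributions are
\begin{equation}\label{eq:f}
 (f_1,f_2)=(1,0)\quad\text{for }E_p<h,\qquad
 f_1=f_2=\tfrac12(1-\xi_p/E_p)\quad\text{for }E_p>h .
\end{equation}
In Eqs.~(\ref{eq:homog}) and (\ref{eq:mom}) the modulus is taken before the
spatial average. The same density and momentum distribution are thus found in
all but a vanishing fraction of the cells, which excludes phase separation.
Equation~(\ref{eq:coh}) excludes a modulation of the pair field up to the scale
$\sqrt{R/k}$, which is much larger than the FFLO wavelength of order $k/h$.

\emph{Condensate.} For every $t>0$ there is $c_t>0$ with
$W-\min\Omega\ge c_t(|\rho-\rho_*|-t)$. Hence \eq{eq:rem} implies
\begin{equation}\label{eq:conc}
 \int\mathrm dm\,|\rho-\rho_*|\to0 .
\end{equation}
In a state with $j$ quanta, $|z|^2$ has mean $j+1$. Jensen's inequality then
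gives
$\overline{\av{|\kappa b^\dagger b-\rho_*|}}\le\kappa+\int\mathrm dm\,|\rho-\rho_*|$.
By \eq{eq:shift}, the other modes of the cell contribute
$\kappa\,\overline{\av{M_y-b_y^\dagger b_y}}\le3g^2\ell^2\,\overline{\av{|\nabla\phi|^2}}\to0$.
This proves \eq{eq:homog}, and \eq{eq:coh} for $s=0$. By the Cauchy--Schwarz
inequality and Eqs.~(\ref{eq:shift}) and (\ref{eq:rem}), the value at $s$
differs from that at $s=0$ by at most $Cg|s|\sqrt\eta$. As $g\propto R^{-1/2}$,
\eq{eq:coh} follows.

\emph{Atoms.} The surface $E_p=h$ has measure zero. Equations~(\ref{eq:rem})
and (\ref{eq:conc}) therefore imply that $\av{1-\Pi_p}_{yz}$ tends to zero in
measure with respect to $\mathrm dm\,\mathrm d^3p$ on $|p|<K$. For a two-mode
operator $O$ of norm one, $\av O_{yz}$ differs from the expectation value in
the lowest state of $\mathsf H_p$ by at most $2\av{1-\Pi_p}_{yz}^{1/2}$. That
state has the occupations (\ref{eq:f}), with primed energies, and
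$\Delta^*\av{c_{2,-p}c_{1p}}=-\rho\,\theta(E'_p-h)/(2E'_p)$. The differences
that enter \eq{eq:mom} thus tend to zero in measure before the integration over
$z$. They are bounded by $C(1+\sqrt\rho)$, and $\int\mathrm dm\,\rho$ is
bounded, so their integrals tend to zero as well.

\emph{Excitations.} The quasiparticle dispersion follows from sum rules. Let
$\psi_q$ be the normalized plane-wave mode of species 1, with exact spectral
functions
\begin{equation}
 A_q^+(\omega)=\av{\psi_q\,\delta(\omega-H+\mathcal E_0)\,\psi_q^\dagger},\qquad
 A_q^-(\omega)=\av{\psi_q^\dagger\,\delta(\omega+H-\mathcal E_0)\,\psi_q}.
\end{equation}
We measure their spread around the two Bogoliubov branches by
\begin{equation}
 S_q=\sum_\pm\int\mathrm d\omega\,(\omega+h\mp E_q)^2A_q^\pm(\omega)\ge0 .
\end{equation}
For now $\xi_q$ and $E_q$ carry the lattice dispersion. The equation of motion
is $[\psi_q,H]=(\xi_q-h)\psi_q+B_q$, where
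$B_q=gL^{-3/2}\int_xe^{-iq\cdot x}\phi\psi_2^\dagger$. In the variable
$\omega+h$, the zeroth, first, and second moments of $A_q^++A_q^-$ are
therefore $1$, $\xi_q$, and $\xi_q^2+\beta$, with
\begin{equation}
 \beta=\av{\{B_q,B_q^\dagger\}}=g^2\,\overline{\av{|\phi|^2+n_2}}\to\rho_* .
\end{equation}
Here we used $g^2n_2\le\gamma^2$. The first moment of $A_q^-$ alone is
$\xi_qn_q+F_q$, where $n_q=\av{\psi_q^\dagger\psi_q}$ and
$F_q=\av{\psi_q^\dagger B_q}$. Consequently
\begin{equation}\label{eq:S}
 S_q=\xi_q^2+\beta+E_q^2-2E_q\big[\xi_q(1-2n_q)-2F_q\big].
\end{equation}

Both $n_q\le1$ and $|F_q|\le\sqrt\beta$ are bounded. Convolving them with the
momentum distribution of $\chi$, whose width is $O(1/\ell)$, thus leaves their
weak limits unchanged. The convolution of $n_q$ is
$\overline{\av{c_{1p}^\dagger c_{1p}}}$. That of $F_q$ is the spatial average
of $g\av{c_{1p}^\dagger\int_s\chi\,e^{-ip\cdot s}(\phi\psi_2^\dagger)(y+s)}$.
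Replace $\phi(y+s)$ by $\bar\phi(y)$ in this expression. By Parseval's identity
and \eq{eq:shift}, the squared error integrated over $p$ is at most
$3\gamma^2\ell^2\,\overline{\av{|\nabla\phi|^2}}\to0$. Equation~(\ref{eq:mom})
now gives $n_q\to f_1(q)$ and $F_q\to-\rho_*/(2E_q)$ weakly in the region
$E_q>h$. These values make \eq{eq:S} vanish. Since $S_q\ge0$,
\begin{equation}\label{eq:spec}
 L^{-3}\sum_{q\in\mathcal K}S_q\to0
 \quad\text{for every compact }\mathcal K\subset\{E_q>h\}.
\end{equation}
Adding a majority atom outside the breach thus creates a sharp excitation of
energy $E_q-h$ and weight $(1+\xi_q/E_q)/2$. If $0<\rho_*<h^2$, this energy
tends to zero at the Fermi surfaces (\ref{eq:ppm}) while the weight stays
positive. Such a minimizer therefore describes a homogeneous paired state with
gapless fermions, that is, a Sarma phase.

\subsection{Phase Structure}\label{sec:phase}

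We now minimize $\Omega$. From here on, primes denote derivatives. We have
\begin{equation}\label{eq:G}
 \Omega'(\rho)=-\frac1{8\pi a_F}+\lambda\rho+G(\rho;h),\qquad
 G(\rho;h)=\int_p\Big[\frac1{2p^2}-\frac{\theta(E_p-h)}{2E_p}\Big].
\end{equation}
The function $G(0;h)$ increases strictly from $-\infty$ to $\infty$ with $h$.
We define $h_2$ as the unique solution of $G(0;h_2)=1/(8\pi a_F)$, and set
\begin{equation}\label{eq:threshold}
 \lambda_*=\max_{\rho>0}\Lambda(\rho),\qquad
 \Lambda(\rho)=\frac2{\rho^2}\int_0^\rho\mathrm d\tau\,
 \big[G(0;h_2)-G(\tau;h_2)\big].
\end{equation}
Both depend only on $\mu$ and $a_F$. We will show that $0<\lambda_*<\infty$,
and that there is a field $h_1>0$ such that the minimizer is unique for all
$h\ne h_1$, with
\begin{equation}\label{eq:phases}
 \begin{array}{lll}
  \rho_*=\rho_0>h^2 &\quad\text{for } h<h_1 &\quad\text{(gapped superfluid)},\\
  0<\rho_*<h^2 &\quad\text{for } h_1<h<h_2 &\quad\text{(Sarma phase)},\\
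  \rho_*=0 &\quad\text{for } h>h_1,\ h\ge h_2 &\quad\text{(normal gas)}.
 \end{array}
\end{equation}
Here $\rho_0$ is independent of $h$. The minimizer jumps at $h_1$ and is
continuous for $h>h_1$. Finally,
\begin{equation}\label{eq:iff}
 h_1<h_2\quad\Longleftrightarrow\quad\lambda>\lambda_* .
\end{equation}
Together with \Sec{sec:corr}, this is our main result.

\emph{Shape of the potential.} The density of states for $|\xi_p|=\xi$ is
\begin{equation}
 D(\xi)=\frac{\sqrt{\mu+\xi}+\theta(\mu-\xi)\sqrt{\mu-\xi}}{4\pi^2}.
\end{equation}
The function $w(v)=D(\sqrt v)/\sqrt v$ is continuous and strictly decreasing.
For $\rho<h^2$ put $\xi_0=\sqrt{h^2-\rho}$ and $E=\sqrt{\xi^2+\rho}$.
Differentiating \eq{eq:G} and using
$\int_{\xi_0}^\infty\xi\,\mathrm d\xi/E^3=1/h$, we find
\begin{equation}\label{eq:G1}
 4G'=\int_{\xi_0}^\infty\frac{D\,\mathrm d\xi}{E^3}-\frac{w(\xi_0^2)}h
 =\int_{\xi_0}^\infty\big[w(\xi^2)-w(\xi_0^2)\big]\frac{\xi\,\mathrm d\xi}{E^3}<0 .
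\end{equation}
This derivative is continuous, and it tends to $-\infty$ as $\rho\uparrow h^2$.
For $\xi_0\ne\mu$, a second differentiation gives
\begin{equation}\label{eq:G2}
 4G''=\frac{w(\xi_0^2)}{2h^3}+\frac{w'(\xi_0^2)}h
 -\frac32\int_{\xi_0}^\infty\frac{D\,\mathrm d\xi}{E^5}.
\end{equation}
If $\xi_0<\mu$, then $D'(\xi_0)\le0$, and so
$w'(\xi_0^2)\le-w(\xi_0^2)/(2\xi_0^2)\le-w(\xi_0^2)/(2h^2)$. Hence $G''<0$. If
$\xi_0>\mu$, we use $E$ as integration variable in \eq{eq:G} and obtain
$G''=-\frac12\int_h^\infty w''(E^2-\rho)\,\mathrm dE$. For $v>\mu^2$ we have
$w\propto(\mu/v+v^{-1/2})^{1/2}$, which is logarithmically convex with $w'<0$.
Thus $w''>0$, and again $G''<0$.

It follows that $\Omega'$ is strictly concave on $[0,h^2]$. If
$\Omega'(0)\ge0$, that is for $h\ge h_2$, the only possible local minimum of
$\Omega$ in $[0,h^2)$ is $\rho=0$. For $h<h_2$ the only possible one is the
first zero of $\Omega'$, which is positive. The point $\rho=h^2$ is never a
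local minimum: if $\Omega'$ vanishes there, the divergence of $G'$ makes it
positive just below.

\emph{Dependence on the field.} The function $\Omega(\rho;0)$ is strictly
convex, and its slope runs from $-\infty$ to $\infty$. Let $\rho_0>0$ be its
minimizer. We have
\begin{equation}\label{eq:hdep}
 \Omega(\rho;h)=\Omega(\rho;0)-\int_p(h-E_p)\,\theta(h-E_p).
\end{equation}
The integral vanishes for $h^2\le\rho$ and increases strictly with $h$
otherwise. Hence $\Omega_{\min}(h)=\min_\rho\Omega(\rho;h)$ is continuous and
nonincreasing. Let $h_1$ be the largest field with
$\Omega_{\min}(h_1)=\Omega_{\min}(0)$. It is positive, because
$\Omega(0;0)>\Omega(\rho_0;0)$ and a small field changes $\Omega$ only slightly
and only near $\rho=0$. It is finite, because $\Omega(0;h)\to-\infty$ for large
$h$.

For $h\le h_1$, \eq{eq:hdep} shows that $\rho_0$ is a minimizer and that
$\rho_0\ge h^2$. Equality was excluded above. For $h<h_1$ there is no other
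minimizer. One with $\rho\ge h^2$ would also minimize $\Omega(\rho;0)$, and one
with $\rho<h^2$ would imply $\Omega_{\min}(h_1)<\Omega_{\min}(0)$.

For $h>h_1$ we have $\Omega_{\min}(h)<\Omega_{\min}(0)$, so every minimizer
lies in $[0,h^2)$. By the shape of the potential it is unique, and it is
positive exactly for $h<h_2$. Uniqueness implies continuity in $h$, while
$\rho_0>h_1^2$ forces a jump at $h_1$. This proves \eq{eq:phases}.

\emph{Threshold.} At $h=h_2$, \eq{eq:G} gives
\begin{equation}
 \Omega(\rho;h_2)-\Omega(0;h_2)=\tfrac12\rho^2\,[\lambda-\Lambda(\rho)].
\end{equation}
Since $G$ is decreasing and strictly concave on $[0,h_2^2]$, the function
$\Lambda$ is positive and increasing on $(0,h_2^2]$. It is negative for large
$\rho$. Its maximum is therefore positive and is attained at some
$\rho\ge h_2^2$. Thus $\lambda>\lambda_*$ holds exactly when $\rho=0$ is the
only minimizer at $h_2$. This is the case if $h_2>h_1$, by \eq{eq:phases}. It
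is not the case if $h_2\le h_1$, because $\rho_0$ is then a minimizer. This
proves \eq{eq:iff}.

For $\lambda\le\lambda_*$ the gapped superfluid passes directly into the normal
gas, which is Scenario III of Ref.~\cite{Boettcher}. This range contains the
usual model, $\lambda=0$. For $\lambda>\lambda_*$ the gap drops at $h_1$ to a
value that satisfies the Sarma criterion, and then vanishes continuously at
$h_2$. The window need not be small. For $\lambda\to\infty$ the gap equation
gives $\rho_0\to0$. Hence $h_1<\sqrt{\rho_0}$ tends to zero while $h_2$ stays
fixed.

\subsection{Resonant Gas and BCS Limit}

For $h_2\le\mu$ the integral $G(0;h_2)$ is elementary. With
$k_{1,2}=\sqrt{\mu\pm h_2}$, the second-order transition is located by
\begin{equation}\label{eq:h2}
 \frac{\pi}{2a_F}=k_1+k_2-k\ln\frac{(k+k_1)(k+k_2)}{h_2}.
\end{equation}
The condition $h_2\le\mu$ is thus equivalent to
\begin{equation}\label{eq:range}
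 \frac1{ka_F}\le\frac2\pi\big[\sqrt2-\ln(1+\sqrt2)\big]\simeq0.339 .
\end{equation}
In this range $p_-^2>\mu-h_2\ge0$, so \emph{the entire Sarma phase has two
Fermi surfaces}. For $h_2<\mu$ the continuous transition leads to a partially
polarized normal gas, which mean-field theory does not allow without the
repulsion \cite{Zdybel}.

The threshold has a simple upper bound. The function $G(0)-G(\rho)$ vanishes at
$\rho=0$, is convex up to $h_2^2$, and decreases afterwards. It is therefore at
most $[G(0)-G(h_2^2)]\min(1,\rho/h_2^2)$. Let $N_0=k/(4\pi^2)$. Since
$D\le2N_0$ on $[0,\mu]$, we have in the range (\ref{eq:range})
\begin{equation}\label{eq:dG}
 G(0)-G(h_2^2)=\frac12\int_0^\infty\mathrm d\xi\,D(\xi)
 \Big[\frac1{\sqrt{\xi^2+h_2^2}}-\frac{\theta(\xi-h_2)}\xi\Big]
 \le N_0\ln(1+\sqrt2).
\end{equation}
Here we dropped the negative contribution of $\xi>h_2$. It follows that
$\lambda_*\le N_0\ln(1+\sqrt2)/h_2^2$.

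For resonant scattering at the momentum $k$, that is $1/a_F=0$, the right-hand
side of \eq{eq:h2} changes sign between $h_2=0.55\mu$ and $0.56\mu$. By
\eq{eq:phys}, a Sarma phase with two Fermi surfaces is then guaranteed for
\begin{equation}\label{eq:suff}
 (ka_m)(kR)^2\ge15 .
\end{equation}
The required molecular scattering length vanishes as the resonance narrows.

For $1/(ka_F)\to-\infty$, \eq{eq:h2} gives
$h_2\simeq4\mu\,e^{-2}e^{\pi/(2ka_F)}\ll\mu$. We rescale $\xi$ by $h_2$ and put
$t=\rho/h_2^2$. By dominated convergence $D$ can be replaced by $2N_0$. Then
$[G(0)-G(\rho)]/N_0$ tends to $\ln[2/(1+\sqrt{1-t})]$ for $t\le1$, and to
$\frac12\ln(4/t)$ for $t\ge1$. Hence, locally uniformly for $t\ge1$,
\begin{equation}
 \frac{h_2^2\Lambda}{N_0}\to\frac{t\ln(4/t)+t-2}{t^2}.
\end{equation}
By \eq{eq:dG} the left-hand side is at most $2\ln(1+\sqrt2)/t$, so the maxima
converge as well. The maximum lies at the root $t_*\simeq1.271$ of
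$t\ln(4/t)=4-2t$, and
\begin{equation}
 \lambda_*\simeq\frac{2-t_*}{t_*^2}\,\frac{N_0}{h_2^2}
 \simeq0.451\,\frac{N_0}{h_2^2}.
\end{equation}

\section{Four-Component System}\label{sec:four}

The gas proposed in Ref.~\cite{Boettcher} has an interaction proportional to
$(n_1+n_3)(n_2+n_4)$. Its two-channel form contains four molecular fields
$\phi_{ij}$, with $i\in\{1,3\}$ and $j\in\{2,4\}$. Each couples to
$\psi_j\psi_i$ as in \eq{eq:H}, with $u=0$. Eliminating them for $g\to\infty$
gives the interaction $-(n_1+n_3)(n_2+n_4)/r$. We take $\mu_1=\mu_3=\mu+h$ and
$\mu_2=\mu_4=\mu-h$, which preserves the $SU(2)\times SU(2)$ symmetry, and
consider the limit (\ref{eq:limit}).

We apply the bounds of \Sec{sec:bounds} to each field. Every species now occurs
in two couplings, so the last term of \eq{eq:square} doubles and we choose
$\mu'=\mu+78\gamma$. The four coherent-state variables form a matrix
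$\Delta_{ij}$. Let $\rho_1$ and $\rho_2$ be its squared singular values, so
that $\sum_{ij}|\Delta_{ij}|^2=\rho_1+\rho_2$. For each value of the matrix,
unitary rotations of the doublets $(1,3)$ and $(2,4)$ turn $\mathsf H_p$ into
two copies of the two-mode operator. Equation~(\ref{eq:master}) thus holds with
$\tilde\Omega(\rho_1)+\tilde\Omega(\rho_2)$ and one remainder term for each
copy. A diagonal trial matrix gives the matching upper bound, and
\begin{equation}
 \mathcal E_0/L^3=2\min_\rho\Omega(\rho;h)\big|_{\lambda=0}+O(\eta).
\end{equation}
For $h\ne h_1$, the argument for \eq{eq:conc} shows that both $\rho_1$ and
$\rho_2$ concentrate at $\rho_*$. Since $\lambda=0<\lambda_*$, this value is
$\rho_0>h^2$ below $h_1$ and zero above. The additional species and boson modes
therefore produce no Sarma phase at $\mu>0$ in this limit.

\section{Conclusions}\label{sec:concl}

We have determined the zero-temperature phase structure of the spin-imbalanced
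two-channel model with molecular repulsion, for positive chemical potential and
in the narrow-resonance limit. A Sarma phase exists exactly for
$\lambda>\lambda_*$. It is bounded by a first-order and a second-order
transition, and it has two Fermi surfaces throughout the range
(\ref{eq:range}). Its homogeneity, momentum distribution, and gapless
quasiparticles were derived from the many-body Hamiltonian.

The phase structure that Ref.~\cite{Boettcher} found for quarks and mesons can
thus be realized with two atomic species. In the limit studied here, a boson
self-interaction is sufficient for this, while the enlarged symmetry of the
four-species gas is not. The direct signature is \eq{eq:f}: the minority
momentum distribution is empty in a shell and occupied both inside and outside
of it.

Our statements concern the limit (\ref{eq:limit}), in which the closed-channel
molecules of the paired phases greatly outnumber the atoms. They do not
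contradict the FRG results for broad resonances, and they leave the
four-species gas at a broad resonance open. We have not optimized the condition
$kR\,(kd)^3\to\infty$, and we do not claim that a particular experimental
resonance satisfies it. At fixed nonzero $g$ we prove neither order at infinite
distance nor exactly sharp Fermi surfaces. An induced $p$-wave gap \cite{BFS}
that vanishes with $g$, for example, is compatible with our bounds. How far the
Sarma phase extends towards moderate $kR$ could be studied with the FRG by
adding the coupling $u$ to the initial condition. Equations~(\ref{eq:threshold})
and (\ref{eq:h2}) provide exact benchmarks for such a calculation.

\end{document}
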